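\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\begin{document}
\title{A short proof of the Yule limit for reduced critical\\ branching processes in a varying environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kersting showed that the reduced process of a critical branching process in a varying environment, conditioned on survival, converges to a time-changed Yule process, and he found the asymptotic law of the most recent common ancestor. We give a short, self-contained proof of both results under the original assumptions. It rests on an inequality for a single generation, obtained from the Cauchy-Schwarz inequality, whose error terms telescope. The asymptotics of Kolmogorov and Yaglom are not needed as an input and follow along the way.
\medskip

\noindent
\textit{Keywords and phrases.} branching process, varying environment, reduced process, most recent common ancestor, Yule process, shape function

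\smallskip
\noindent
\textit{MSC 2020 subject classification.} Primary 60J80.
\end{abstract}

\section{Introduction}

When a critical Galton-Watson process with finite variance survives for a long time, the ancestral lines of the survivors form approximately a time-changed Yule tree. This was found by Fleischmann and Siegmund-Schultze \cite{FlSi}, after Zubkov \cite{Zu} had located the first branching point. Kersting \cite{Ke2} extended both results to offspring distributions which change from one generation to the next. The purpose of this note is a simpler proof of his theorems.

Let $Y_1,Y_2,\ldots$ be $\mathbb N_0$-valued random variables with distributions $f_1,f_2,\ldots$ and means $m_n:=\mathbf E[Y_n]\in(0,\infty)$. A population starts from one individual in generation $0$. All individuals reproduce independently, those of generation $n-1$ according to $f_n$. The generation sizes $(Z_n)_{n\ge0}$ form a {\em branching process in a varying environment} (BPVE). Our regularity assumption is the one of \cite{Ke2}: to each $\varepsilon>0$ there corresponds a number $0<c_\varepsilon<\infty$ with
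\begin{align}
\mathbf E\big[Y_n^2;\,Y_n>c_\varepsilon(1+m_n)\big]\le\varepsilon\,\mathbf E\big[Y_n^2;\,Y_n\ge2\big]<\infty\quad\text{for all }n\ge1\ .\tag{$\ast$}
\end{align}
As in \cite{Ke1,Ke2}, the BPVE is called {\em critical} if
\[ \mathbf P(Z_n>0)\to0\quad\text{and}\quad\mathbf E[Z_n\mid Z_n>0]\to\infty\ . \]

We use the same letter for a distribution $f$ and its generating function, and write $f[z]$ for its weights. Put $\mu_0:=1$, $\rho_0:=0$ and
\[ \nu_n:=\frac{f_n''(1)}{m_n^2}\ ,\qquad\mu_n:=m_1\cdots m_n\ ,\qquad\rho_n:=\sum_{k=1}^n\frac{\nu_k}{\mu_{k-1}}\ . \]
Differentiating the generating function $f_1\circ\cdots\circ f_n$ of $Z_n$ gives $\mathbf E[Z_n]=\mu_n$ and $\mathbf E[Z_n(Z_n-1)]=\mu_n^2\rho_n$. The size of a surviving population is described by the following result from \cite[Theorem 4]{Ke1}. We shall not use it, but recover it as a by-product.

\paragraph{Theorem 1.} {\em For a critical BPVE satisfying} ($\ast$) {\em we have $\mathbf P(Z_n>0)\sim2/\rho_n$, and the law of $2Z_n/(\mu_n\rho_n)$ given $Z_n>0$ tends to the standard exponential distribution.}

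\section{The common ancestor and the reduced process}

For $k\le n$ let $Z_{k,n}$ count those individuals of generation $k$ which have a descendant in generation $n$, with $Z_{n,n}=Z_n$. The {\em reduced process} $(Z_{k,n})_{0\le k\le n}$ is non-decreasing in $k$. On the event $\{Z_n>0\}$, the most recent common ancestor of generation $n$ lives in generation
\[ G_n:=\max\{k\le n:Z_{k,n}=1\}\ . \]
Here are the two theorems of \cite{Ke2}, with their original numbers.

\paragraph{Theorem 2.} {\em For a critical BPVE satisfying} ($\ast$){\em, as $n\to\infty$,
\[ \max_{0\le k\le n}\Big|\mathbf P(G_n\le k\mid Z_n>0)-\frac{\rho_k}{\rho_n}\Big|\to0\ . \]}

\noindent
Accordingly, time is measured by $\rho_k/\rho_n$. For $0\le t<1$ set
\[ k_n(t):=\max\{k\ge0:\rho_k\le t\rho_n\}\ . \]
Let $V$ be a standard Yule process, that is, a process starting from one particle in which each particle splits into two at rate $1$.

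\paragraph{Theorem 3.} {\em For a critical BPVE satisfying} ($\ast$) {\em and any $0<\eta<1$, the process $(Z_{k_n(t),n})_{0\le t\le\eta}$ given $Z_n>0$ converges in distribution to
\[ \big(V(\log\tfrac1{1-t})\big)_{0\le t\le\eta} \]
as $n\to\infty$, with respect to the Skorohod topology on $D[0,\eta]$.}

\mbox{}\\
The proof in \cite{Ke2} starts from an approximation of generating functions taken from \cite[Lemma 8]{Ke1}, which in turn relies on a detailed study of the so-called shape function and its derivative. It then approximates the first two derivatives of $f_k$ at the extinction probabilities, evaluates a product by means of a Riemann sum, shows that branchings are asymptotically binary, and proceeds by induction over the branching times. Boenkost, Foutel-Rodier and Schertzer \cite{BoFoSc} obtain a Yule limit under different assumptions, using spinal decompositions and convergence of random metric spaces. Spine methods also yield Yaglom's limit \cite{CaPa} and the genealogy of finite samples \cite{HaPaPa}.

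Our proof needs none of these steps. Lemma 1 compares one offspring distribution with a linear fractional one. The essential part of its error bound is a multiple of the shape function itself. Therefore the errors telescope (Lemma 2), and no a priori estimate of survival probabilities is required. The geometric transition laws of the Yule process can then be read off (Lemma 3), and they give Theorems 2 and 3 together.

Several ingredients are borrowed. The shape function and its summation along the generations are taken from \cite{Ke1}. The bound $\varphi\le\nu$ below goes back to Agresti \cite{Ag} and to Geiger and Kersting \cite{GeKe}, and the bound on $\nu$ and relation \eqref{mesh} appear in \cite{Ke2}. The asymptotic form \eqref{approx} of Lemma 2 is in essence \cite[Lemma 8]{Ke1}. Treating a reduced process through its transition generating functions is a classical method in a constant environment, see \cite{FlSi,LaSa}. So is the passage from finite-dimensional to functional convergence for counting processes, see \cite[Chapter VI]{JaSh}. Our contribution is inequality \eqref{one} with its telescoping, and the resulting direct route to the theorems.

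\section{Proofs}

We begin with a single generation and drop its index, writing $Y,f,m,\nu$ for $Y_n,f_n,m_n,\nu_n$. For $0<x\le1$ let
\[ u:=1-f(1-x)\in(0,1]\ ,\qquad\varphi:=\frac1u-\frac1{mx}\ . \]
Thus $\varphi$ is the shape function of \cite{Ke1}, evaluated at $1-x$. For a linear fractional $f$ it equals $\nu/2$ for all $x$.

\paragraph{Lemma 1.} {\em Assume} ($\ast$){\em, let $0<\varepsilon\le1/4$ and put $\kappa:=c_\varepsilon(1+1/m)$. Then $0\le\varphi\le\nu\le2\kappa$ and
\begin{align}
|2\varphi-\nu|\le2\varepsilon\nu+4\kappa u\varphi\ .\label{one}
\end{align}}

\begin{proof}
The truncation level in ($\ast$) is $\kappa m$. Since $y^2\le2y(y-1)$ for $y\ge2$, this assumption yields
\begin{align}
(1-2\varepsilon)\nu m^2\le\mathbf E[Y(Y-1);\,Y\le\kappa m]\ .\label{trunc}
\end{align}
The right-hand side is at most $\kappa m^2$, so $\nu\le2\kappa$.

Given $Y$, let $N$ be binomial with parameters $Y$ and $x$. Then
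\[ \mathbf P(N\ge1)=u\ ,\qquad\mathbf E[N]=mx\ ,\qquad\mathbf E[N(N-1)]=\nu(mx)^2\ , \]
and
\[ \mathbf E[(N-1)^+]=mx-u=mx\,u\varphi\ . \]
The last identity shows $\varphi\ge0$, and the Cauchy-Schwarz inequality $\mathbf E[N]^2\le u\,\mathbf E[N^2]$ is the same as $\varphi\le\nu$.

For \eqref{one} we compare $(N-1)^+$ with $N(N-1)$ in both directions. From $2(N-1)^+\le N(N-1)$ we get $2\varphi\,u/(mx)\le\nu$. As $u/(mx)=1-u\varphi$, this means
\[ 2\varphi-\nu\le2u\varphi^2\le4\kappa u\varphi\ . \]
In the other direction let $B:=\mathbf E[N(N-1);\,Y\le\kappa m]$. Because of
\[ \mathbf E[N^2(N-1)\mid Y]=\big(2+(Y-2)x\big)\,\mathbf E[N(N-1)\mid Y]\ , \]
the Cauchy-Schwarz inequality gives
\[ B^2\le\mathbf E[(N-1)^+]\ \mathbf E[N^2(N-1);\,Y\le\kappa m]\le mx\,u\varphi\,(2+\kappa mx)\,B\ . \]
Also $B\ge(1-2\varepsilon)\nu(mx)^2$ by \eqref{trunc}. Hence, using $u\le mx$,
\[ (1-2\varepsilon)\nu\le\frac u{mx}\,\varphi\,(2+\kappa mx)\le2\varphi+\kappa u\varphi\ .\qedhere \]
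\end{proof}

For $i\le k$ write $f_{i,k}:=f_{i+1}\circ\cdots\circ f_k$, where $f_{k,k}$ is the identity, and let
\[ \theta_n:=\max_{0\le k\le n}\frac1{\mu_k}\ . \]

\paragraph{Lemma 2.} {\em Assume} ($\ast$){\em, and let $0<\varepsilon\le1/4$ and $\rho_n>0$. Then for $0\le i\le k\le n$ and $0<x\le1$
\[ \Big|\frac1{\mu_i(1-f_{i,k}(1-x))}-\frac1{\mu_kx}-\frac{\rho_k-\rho_i}2\Big|\le\varepsilon\rho_n+8c_\varepsilon\sqrt{\theta_n\rho_n}\ . \]}

\begin{proof}
For $i\le j\le k$ put $u_j:=1-f_{j,k}(1-x)$ and $w_j:=1/(\mu_ju_j)$, so that the expression to be bounded is $|w_i-w_k-(\rho_k-\rho_i)/2|$. For $j>i$ we have $u_{j-1}=1-f_j(1-u_j)$. Apply Lemma 1 to $f_j$ at the point $u_j$ and divide by $\mu_{j-1}$. This turns $\varphi$ into $d_j:=w_{j-1}-w_j$ and $\nu$ into $\Delta_j:=\rho_j-\rho_{j-1}$. With $v_j:=(1+1/m_j)u_{j-1}$ we obtain
\begin{align}
0\le d_j\le\Delta_j\ ,\qquad|2d_j-\Delta_j|\le2\varepsilon\Delta_j+4c_\varepsilon v_jd_j\ .\label{step}
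\end{align}
There are two bounds for $v_j$. Since $u_{j-1}\le\min(1,m_j)$, we have $v_j\le2$. Moreover
\[ v_j=\Big(\frac1{\mu_{j-1}}+\frac1{\mu_j}\Big)\frac1{w_{j-1}}\le\frac{2\theta_n}{w_{j-1}}\ . \]
Let $L:=\sqrt{\theta_n\rho_n}$. The sequence $(w_j)$ is positive and non-increasing, so its decrements $d_j$ with $w_{j-1}\le L$ add up to at most $L$. For these indices we use the first bound, and for the others the second one together with $\sum_j d_j\le\rho_n$. Thus
\[ \sum_{j=i+1}^kv_jd_j\le2L+\frac{2\theta_n}L\,\rho_n=4L\ . \]
Now sum the last inequality in \eqref{step} over $j$ and divide by $2$.
\end{proof}

From here on the BPVE is critical and satisfies ($\ast$). By the Cauchy-Schwarz inequality,
\[ \mathbf E[Z_n\mid Z_n>0]=\frac{\mu_n}{\mathbf P(Z_n>0)}\le\frac{\mathbf E[Z_n^2]}{\mu_n}=1+\mu_n\rho_n\ . \]
Hence $\mu_n\rho_n\to\infty$ and $1/\mathbf P(Z_n>0)\le(1+o(1))\rho_n$, so that also $\rho_n\to\infty$. Criticality enters only through these two limits. For each fixed $l$ we have $\theta_n\le\theta_l+\rho_n\sup_{k>l}(\mu_k\rho_k)^{-1}$, and therefore $\theta_n=o(\rho_n)$. The bound $\nu\le2\kappa$ of Lemma 1 now gives
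\begin{align}
\max_{1\le k\le n}(\rho_k-\rho_{k-1})\le4c_{1/4}\theta_n=o(\rho_n)\ .\label{mesh}
\end{align}
Since $\varepsilon$ is arbitrary in Lemma 2, we also get, uniformly in $0\le i\le k\le n$ and $0<x\le1$,
\begin{align}
\frac1{\mu_i(1-f_{i,k}(1-x))}=\frac1{\mu_kx}+\frac{\rho_k-\rho_i}2+o(\rho_n)\ .\label{approx}
\end{align}
An individual of generation $k$ has a descendant in generation $n$ with probability $q_k:=1-f_{k,n}(0)$. The case $x=1$ of \eqref{approx}, along with $1/\mu_n=o(\rho_n)$, shows that uniformly in $k\le n$
\begin{align}
\frac1{\mu_kq_k}=\frac{\rho_n-\rho_k}2+o(\rho_n)\ .\label{surv}
\end{align}

Call an individual {\em marked} if it is counted in the reduced process. For $i\le k\le n$ let $g_{i,k}$ be the distribution of the number of marked descendants in generation $k$ of a marked individual of generation $i$. Like $q_k$, it depends on $n$.

\paragraph{Lemma 3.} {\em Let $i\le k\le n$ vary with $n$ in such a way that $\rho_i/\rho_n\to s<1$ and $\rho_k/\rho_n\to t\le1$, possibly along a subsequence. Then for all $z\ge1$
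\[ g_{i,k}[z]\to p(1-p)^{z-1}\ ,\quad\text{where }p:=\frac{1-t}{1-s}\ . \]}

\begin{proof}
Take an individual of generation $i$, without conditioning. Its descendants in generation $k$ are marked independently with probability $q_k$, and with probability $q_i$ at least one of them is marked. Consequently
\[ 1-g_{i,k}(1-x)=\frac{1-f_{i,k}(1-q_kx)}{q_i}\ . \]
Fix $0<x\le1$. By \eqref{approx} at the point $q_kx$ and by \eqref{surv},
\[ \frac1{1-g_{i,k}(1-x)}=\frac{(\rho_n-\rho_k)/x+\rho_k-\rho_i+o(\rho_n)}{\rho_n-\rho_i+o(\rho_n)}\ \to\ \frac px+1-p\ . \]
In other words, $g_{i,k}(r)\to pr/(1-(1-p)r)$ for $0\le r<1$. Pointwise convergence of generating functions on $(0,1)$ implies convergence of each coefficient, even if the limit is defective, as it is for $p=0$ (see \cite[Section XI.6]{Fe}).
\end{proof}

\begin{proof}[Proof of Theorem 1]
The first claim is \eqref{surv} with $k=0$. For the second, let $b_n:=\mu_n\rho_n/2$ and $\lambda>0$, and use \eqref{approx} with $i=0$, $k=n$ and $x=1-e^{-\lambda/b_n}\sim\lambda/b_n$. We find
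\[ 1-\mathbf E[e^{-\lambda Z_n/b_n}\mid Z_n>0]=\frac{1-f_{0,n}(1-x)}{q_0}\to\frac\lambda{1+\lambda}\ .\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem 2]
The difference vanishes for $k=n$. By compactness it thus suffices to consider numbers $k=k(n)<n$ with $\rho_k/\rho_n\to t\in[0,1]$ along a subsequence. Then $\rho_{k+1}/\rho_n\to t$ by \eqref{mesh}, and Lemma 3 yields
\[ \mathbf P(G_n\le k\mid Z_n>0)=1-g_{0,k+1}[1]\to t\ .\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem 3]
Let $X_n(t):=Z_{k_n(t),n}$, considered given $Z_n>0$, and $X(t):=V(\log\frac1{1-t})$, $0\le t<1$.

Condition on the family tree up to generation $i$ and on the marks in that generation. This determines $Z_{0,n},\ldots,Z_{i,n}$ and the event $\{Z_n>0\}$. The subtrees of the marked individuals remain independent, each being conditioned only to reach generation $n$. So, given $Z_n>0$, the reduced process is a Markov chain starting at $1$, and from state $z$ in generation $i$ it moves to generation $k$ according to the $z$-fold convolution of $g_{i,k}$. Likewise $X$ starts at $1$, and from state $z$ at time $s$ it moves to time $t$ according to the $z$-fold convolution of the geometric law in Lemma 3. Indeed, $V(\tau)$ is geometric with parameter $e^{-\tau}$.

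From $\rho_{k_n(t)}\le t\rho_n<\rho_{k_n(t)+1}$ and \eqref{mesh} we have $\rho_{k_n(t)}/\rho_n\to t$. By Lemma 3 the transition probabilities converge, and with them the finite-dimensional distributions of $X_n$ converge to those of $X$.

The rest follows from monotonicity. For $j\ge1$ let $T_{j,n}:=\inf\{t<1:X_n(t)>j\}$, with $\inf\emptyset:=1$, and define $T_j$ in the same way from $X$. The paths are non-decreasing and right-continuous, so for $t<1$
\[ \{T_{j,n}\le t\}=\{X_n(t)>j\}\ ,\qquad X_n(t)=1+\#\{j\ge1:T_{j,n}\le t\}\ , \]
and the same holds for $X$. The first identity shows that the joint distribution functions of finitely many $T_{j,n}$ converge. Hence $(T_{j,n})_{j\ge1}$ converges in distribution to $(T_j)_{j\ge1}$ in $[0,1]^{\mathbb N}$, and by Skorohod's representation theorem we may assume that the convergence is almost sure.

Almost surely there is a $J\ge0$ with $0<T_1<\cdots<T_J<\eta<T_{J+1}$. For large $n$ the $T_{j,n}$ then obey the same strict inequalities. Let $\lambda_n$ be the increasing bijection of $[0,\eta]$ which maps $T_j$ to $T_{j,n}$ for $j\le J$ and is linear in between. Then $X_n\circ\lambda_n=X$ on $[0,\eta]$, and $\lambda_n$ tends uniformly to the identity. This is convergence in the Skorohod topology.
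\end{proof}

\end{document}
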